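\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teor}{Theorem}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\n}{\noindent}
\newcommand{\bl}{\hfill\rule{2mm}{2mm}\medskip}
\newcommand{\e}{\varepsilon}
\newcommand{\bg}{\bar g}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dvg}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Optimal constants under uniform convergence of metrics\\
{\Large Spectral scalar curvature and the Yamabe constant}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrule\medskip
\n {\bf Abstract}

We prove that lower bounds for the operator $-a\Delta_g+R_g$, $a\ge0$, pass to locally uniform limits of Riemannian metrics in dimension $n\geq2$ if and only if $(n-2)a\le 4(n-1)$. This gives the spectral version of Gromov's $C^0$ limit theorem asked for by Mazurowski and Yao, up to and including the conformal Laplacian. We also prove that the Yamabe constant of a closed manifold is upper semicontinuous in the $C^0$ topology, with a sharp linear rate. The metric is regularized by a flow driven by the extremal function, and the flow is controlled by De Giorgi-Nash-Moser estimates.

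\medskip\hrule\medskip

\n {\small {\bf Content}\\
1. Introduction, background and main results\\
2. The central tools\\
3. The spectral limit theorem\\
4. Semicontinuity of optimal constants\\
5. Examples and counter-examples\\
Appendix: Existence and continuation of the flow\\
References}

\medskip\hrule

\section{Introduction, background and main results}

Scalar curvature involves two derivatives of the metric, and yet its lower bounds survive uniform convergence. This discovery of Gromov \cite{Gr} underlies much of the current work on scalar curvature in low regularity. In many applications, however, the natural hypothesis is a lower bound for an operator $-a\Delta_g+R_g$ rather than for the function $R_g$. This is the case for stable minimal hypersurfaces, for Perelman's entropy and in the Yamabe problem.

This paper has three aims:

\begin{itemize}
\item[$(\alpha.1)$] to determine all $a$ for which such bounds survive uniform convergence;
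\item[$(\alpha.2)$] to prove that the Yamabe constant is upper semicontinuous in $C^0$;
\item[$(\alpha.3)$] to find the sharp rate of this semicontinuity.
\end{itemize}

\n The main difficulty lies in the range $a>4$, where the usual monotonicity formulas for the Ricci flow are not available. Throughout, manifolds are connected and without boundary, metrics are smooth, $\Delta_g=\dvg_g\nabla$, and $R_g$ is the scalar curvature.

\medskip
\n {\bf 1.1 Pointwise bounds}. Gromov's theorem states that if $g_j\to g$ locally uniformly and $R_{g_j}\ge\kappa$ for a continuous function $\kappa$, then $R_g\ge\kappa$. Bamler \cite{Ba} gave a second proof, based on the theory of the Ricci-DeTurck flow with rough initial data \cite{Si,KL}, and Burkhardt-Guim \cite{BG} used this flow to define lower bounds for continuous metrics. Huang and Lee \cite{HL} allowed errors that are small in $L^{n/2}$. Quantitative forms were found by Mazurowski and Yao \cite{MY1} and by Lee \cite{Le}, and convergence in measure is studied in \cite{MY3}. Upper bounds behave in the opposite way: by Lohkamp \cite[Theorem B]{Lo}, for $n\ge3$ and any constant $c$, the metrics with $R_g\le c$ are $C^0$-dense.

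\medskip
\n {\bf 1.2 Spectral bounds and optimal constants}. Let $a\ge0$ and let $\kappa$ be continuous. We write $-a\Delta_g+R_g\ge\kappa$ if
\begin{equation}\label{spec}
\int_M\big(a|\nabla\varphi|_g^2+R_g\varphi^2\big)\,dv_g\ \ge\ \int_M\kappa\varphi^2\,dv_g\qquad\text{for all }\varphi\in C_0^\infty(M).
\end{equation}
For $a=0$ this is the pointwise bound. For $a>0$ it allows $R_g$ to be arbitrarily negative on small sets. When $M$ is closed, $\lambda_a(g)$ denotes the best constant $\kappa$ in (\ref{spec}). For $n\ge3$ put $a_n=\frac{4(n-1)}{n-2}$ and $2^*=\frac{2n}{n-2}$. The {\bf Yamabe constant} is
\[
Y(g)=\inf_{\varphi\ne0}\ \|\varphi\|_{L^{2^*}(g)}^{-2}\int_M\big(a_n|\nabla\varphi|_g^2+R_g\varphi^2\big)\,dv_g .
\]
It is conformally invariant, has the sign of $\lambda_{a_n}(g)$, does not exceed $Y(\mathbb S^n)$, and is attained by a smooth positive function (Yamabe, Trudinger, Aubin, Schoen; see \cite{LP}). Two questions arise.

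\begin{itemize}
\item[(a)] Does (\ref{spec}) pass to locally uniform limits?
\item[(b)] Is $Y$ upper semicontinuous in the $C^0$ topology?
\end{itemize}

\n {\it On question (a)}: Mazurowski and Yao \cite[after Question 9]{MY2} ask whether Gromov's theorem has a spectral version. One case follows from known facts. For $a\le4$, $\lambda_a$ is nondecreasing along the Ricci flow, by Perelman \cite{Pe}, Li \cite{Li} and Cao \cite{Cao}. Hence Bamler's argument applies when $a\le4$, $M$ is closed and $\kappa$ is constant. We claim no novelty for that case. It never includes the conformal Laplacian, since $a_n>4$.

\n {\it On question (b)}: B\'erard Bergery \cite{BB} proved that $Y$ is continuous in $C^2$. Hamanaka \cite{Ha} showed, under additional hypotheses, that lower bounds for $Y$ pass to limits in $W^{1,p}$, $p>n$. An integration by parts gives upper semicontinuity in $C^0\cap W^{1,2}$; see (\ref{test}) below. All these results assume convergence of derivatives. Gromov's theorem does not apply directly either, because uniform convergence of $g_j$ gives no uniform control of the conformal factors that make the scalar curvature constant.

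Our method has points in common with the work of Barbosa and Montenegro \cite{BM} on optimal constants in vector Sobolev inequalities whose potentials are merely continuous. They approximate the rough datum and control the extremals by De Giorgi-Nash-Moser estimates whose constants do not involve derivatives of the datum. Two devices make this possible: varying an extremal by scalar multiples of itself, and replacing a system by a scalar inequality for the norm of its solution \cite[Propositions 2.4 and 2.5]{BM}. We borrow the second device in Lemma \ref{L.2}. Here the rough datum is the metric. Mollifying a metric need not preserve (\ref{spec}), so the approximation has to be adapted to the extremal. The ingredients are:

\begin{itemize}
\item[$\star$] scale-invariant estimates for the logarithm of the extremal, from multiplicative variations and the Harnack inequality (Proposition \ref{P.1});
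\item[$\star$] a flow driven by the extremal, which is monotone in the whole range $(n-2)a\le4(n-1)$ (Proposition \ref{P.2});
\item[$\star$] a $C^0$ estimate for this flow, from a scalar inequality for $|g(t)-\bg|$ (Proposition \ref{P.3}).
\end{itemize}

\n The flow resembles List's \cite{Ls}, but the coupling has the opposite sign and the function solves an elliptic equation. Fischer's conformal Ricci flow \cite{Fi} also increases negative Yamabe constants, but it starts from the representative of constant scalar curvature, which we cannot control in $C^0$. The space-time estimates in Proposition \ref{P.3} are modeled on those of Simon \cite{Si} and Koch and Lamm \cite{KL}.

\medskip
\n {\bf 1.3 Main theorems}.

\begin{teor}{\rm (Spectral limit theorem).}\label{T.1}
Let $M$ be a manifold of dimension $n\ge2$, compact or not, and let $a\ge0$ satisfy $(n-2)a\le4(n-1)$. Suppose that metrics $g_j$ and continuous functions $\kappa_j$ converge locally uniformly to a metric $g$ and a function $\kappa$. If $-a\Delta_{g_j}+R_{g_j}\ge\kappa_j$ for all $j$, then $-a\Delta_g+R_g\ge\kappa$.

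If instead $n\geq3$ and $a>a_n$, then every metric on a closed $n$-manifold is a uniform limit of metrics $g_j$ with $\lambda_a(g_j)\to+\infty$.
\end{teor}

Gromov's theorem is the case $a=0$.

\begin{teor}{\rm (Semicontinuity).}\label{T.2}
Let $(M,\bg)$ be closed of dimension $n\ge3$, and let $0<a\le a_n$. There are $\delta,C>0$ such that every metric $g$ with $\|g-\bg\|_{C^0}\le\delta$ satisfies
\[
Y(g)\le Y(\bg)+C\|g-\bg\|_{L^2},\qquad \lambda_a(g)\le\lambda_a(\bg)+C\|g-\bg\|_{L^2}.
\]
\end{teor}

Inside this $C^0$ ball, convergence in measure is therefore enough for upper semicontinuity. Call a diffeomorphism $K$-quasiconformal if the ratio of the extreme singular values of its differential is at most $K$ everywhere.

\begin{cor}{\rm (Quasiconformal maps).}\label{C.1}
For each closed $(M,\bg)$ with $n\ge3$ there is $C>0$ such that
\[
Y(g')\le Y(\bg)+C\log K
\]
whenever $(M',g')$ admits a $K$-quasiconformal diffeomorphism onto $(M,\bg)$. In particular, if $Y(\bg)<0$, then for $K$ close to $1$ no such $g'$ has nonnegative scalar curvature.
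\end{cor}

\n {\bf 1.4 Organization of the paper}. Section 2 develops the three tools above, with constants that depend only on local bounds for the background metric. This uniformity allows us to localize, and to prove the first part of Theorem \ref{T.1}, in Section 3. Section 4 proves Theorem \ref{T.2} and its corollary. Section 5 proves the second part of Theorem \ref{T.1} and shows that Theorem \ref{T.2} is sharp. The appendix contains the existence theory of the flow.

\medskip
\n {\bf 1.5 Further remarks and open problems}. By Theorem \ref{T.2} and Lohkamp's theorem, the metrics of negative Yamabe type form an open dense set in the $C^0$ topology. Theorem \ref{T.2} also shows that taking the upper limit over smooth approximations extends $Y$ to continuous conformal classes, with values in $[-\infty,Y(\mathbb S^n)]$. We do not know when this extension is realized by a conformal factor. Nor do we know whether the smallness of $\delta$ can be replaced by an arbitrary bi-Lipschitz bound.

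\section{The central tools}

\n {\bf 2.1 Extremals and background metrics}. In this section $M$ is closed, $a>0$, $(n-2)a\le4(n-1)$, and $V$ is a smooth function. Put
\[
I_g(\varphi)=\int_M\big(a|\nabla\varphi|_g^2+(R_g+V)\varphi^2\big)\,dv_g,\qquad
\mu(g)=\inf_{\varphi\neq0}\frac{I_g(\varphi)}{\|\varphi\|^2_{L^q(g)}} .
\]
We treat two cases together:
\begin{itemize}
\item[(L)] $q=2$;
\item[(Y)] $n\ge3$, $q=2^*$, $a=a_n$, $V=0$, and only metrics with $\mu(g)=Y(g)<0$ are considered.
\end{itemize}
In both there is a smooth minimizer $u=e^f$ with $\|u\|_{L^q(g)}=1$. It satisfies
\begin{equation}\label{EL}
R_g=a\big(\Delta_gf+|\nabla f|_g^2\big)+P,\qquad P=\mu u^{q-2}-V .
\end{equation}
Multiplying by $\eta^2$, with $\eta$ Lipschitz, and integrating gives Picone's identity, which describes the variation of $u$ by the scalar factor $\eta/u$:
\begin{equation}\label{Pic}
a\int_M|\nabla\eta-\eta\nabla f|_g^2\,dv_g=I_g(\eta)-\mu\int_Mu^{q-2}\eta^2\,dv_g\le I_g(\eta)-\mu\|\eta\|_{L^q(g)}^2 .
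\end{equation}
The last step is an equality in case (L), and uses H\"older's inequality and $\mu<0$ in case (Y). Thus any normalized positive solution of (\ref{EL}), with $\mu<0$ in case (Y), is the unique normalized positive minimizer.

Fix a background metric $\bg$ and $\Lambda\ge1$. We say that $(\bg,V)$ is {\it $\Lambda$-bounded} if each point is the center of a chart onto the unit ball of $\mathbb R^n$ in which
\[
(\bg_{ij})\ge\Lambda^{-1}(\delta_{ij}),\qquad \|\bg_{ij}\|_{C^3}+\|V\|_{C^2}\le\Lambda .
\]
We assume this throughout the section. The constants $C$ and $r_0\in(0,1)$ depend only on $n,a,\Lambda$, and not on the volume or diameter of $M$. We take $r_0$ so small that each ball of radius $10r_0$ lies in the inner half of the chart at its center. Unless stated otherwise, derivatives, norms, balls and integrals refer to $\bg$. For $F\ge0$ write
\[
[F]_r=\sup_{x\in M}\ r^{-n}\int_{B_r(x)}F .
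\]
By covering, $[F]_{2r}\le C[F]_r$ for $r\le r_0$.

Let $h=g-\bg$ with $|h|\le\frac12$. Expressing the curvature of $g$ through the difference of the two connections gives
\begin{equation}\label{R}
R_g\,dv_g=(R_{\bg}+\dvg X+B)\,dv_{\bg},
\end{equation}
where $|X-(\dvg h-\nabla\tr h)|\le C|h||\nabla h|$ and $|B|\le C(|h|+|\nabla h|^2)$. Integrating the linear part of $X$ by parts twice, we get for smooth $\varphi$
\begin{equation}\label{test}
|I_g(\varphi)-I_{\bg}(\varphi)|\le C\|\varphi\|_{C^2}^2\int_{\supp\varphi}\big(|h|+|\nabla h|^2\big).
\end{equation}

\medskip
\n {\bf 2.2 De Giorgi-Nash-Moser estimates for extremals}.

\begin{propo}\label{P.1}
Assume $|h|\le\frac12$ and $\mu(g)\ge-2\Lambda$.
\begin{itemize}
\item[(a)] For $r\le r_0$ and $x\in M$,
$\displaystyle\int_{B_r(x)}|\nabla f|^2\le Cr^{n-2}+C\int_{B_{2r}(x)}|\nabla h|^2$.
\item[(b)] If $\rho\le r_0$ and $|\nabla h|\le1/\rho$ on $M$, then $[\,|\nabla f|^p]_\rho\le C_p\,\rho^{-p}$ for every $2\le p<\infty$.
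\end{itemize}
\end{propo}

\n {\bf Proof of Proposition \ref{P.1}.} (a) In (\ref{Pic}) take $0\le\eta\le1$ equal to $1$ on $B_r(x)$, supported in $B_{2r}(x)$, with $|\nabla\eta|\le2/r$. By (\ref{R}) and one integration by parts,
\[
I_g(\eta)\le Cr^{n-2}+C\int_{B_{2r}(x)}|\nabla h|^2 .
\]
Also $-\mu\|\eta\|_{L^q(g)}^2\le Cr^{2n/q}\le Cr^{n-2}$. This proves (a).

(b) By (\ref{R}), for every test function $\phi$,
\begin{equation}\label{weak}
\int_M a\langle\nabla u,\nabla\phi\rangle_g\,dv_g+\int_M\big((R_{\bg}+B)u\phi-X\cdot\nabla(u\phi)\big)=\int_MPu\phi\,dv_g .
\end{equation}
Here $|X|\le C/\rho$ and $|R_{\bg}+B|\le C/\rho^2$. After rescaling by $\rho$, the left side defines a uniformly elliptic operator in divergence form. Its coefficients are bounded by $C$, and the leading ones are $C$-Lipschitz.

We claim that $|P|\le C\rho^{-2}$. In case (L), testing with a constant gives $-2\Lambda\le\mu\le C\rho^{-2}$. In case (Y) we have $P\le0$, so $u$ is a subsolution for this operator. The local maximum principle \cite[Theorem 8.17]{GT} gives
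\[
\sup u\le C\rho^{-n/2^*}\|u\|_{L^{2^*}(g)}=C\rho^{-n/2^*}.
\]
Hence $|P|\le2\Lambda u^{2^*-2}\le C\rho^{-2}$, and the claim holds.

So $u$ is a positive solution of a linear equation whose rescaled coefficients are bounded by $C$. The interior $W^{1,p}$ estimate and the Harnack inequality \cite[Theorem 8.20]{GT} yield
\[
\rho\Big(\rho^{-n}\int_{B_\rho(x)}|\nabla u|^p\Big)^{1/p}\le C_p\sup_{B_{2\rho}(x)}u\le C_p\inf_{B_{2\rho}(x)}u .
\]
Since $\nabla f=\nabla u/u$, this proves (b). \bl

\n {\bf 2.3 A monotone flow}. Let $b=\max(a-4,0)$, and let $W^k=g^{ij}(\Gamma_{ij}^k-\bar\Gamma_{ij}^k)$ be DeTurck's vector field. We consider
\begin{equation}\label{flow}
\partial_tg=-2\Ric_g-2b\,df\otimes df+\mathcal L_Wg,
\end{equation}
where at each time $e^f$ is the normalized extremal of $g(t)$. By Lemma \ref{A.1}, $\mu$ is differentiable along the flow.

\begin{propo}\label{P.2}
Along a solution of (\ref{flow}) with $|h|\le\frac12$,
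\[
\frac{d\mu}{dt}\ge-C\|V\|_{C^2}\big(1+\sup|\nabla h|\big).
\]
In particular, $\mu$ is nondecreasing when $V=0$.
\end{propo}

\n {\bf Proof of Proposition \ref{P.2}.} In this proof all derivatives, norms and integrals refer to $g$, except in $\nabla h$. Put
\[
S=\Ric-2\nabla^2f+(a-4)\,df\otimes df,\qquad Z=\Delta f+2|\nabla f|^2=\tfrac12u^{-2}\Delta(u^2).
\]
By (\ref{EL}), $a|\nabla f|^2+R=aZ+P$ and $\tr S=(a-2)Z+P$.

Since $u$ is a minimizer, the derivative of $\mu$ in the direction of a symmetric tensor $k$ can be computed with $u$ fixed. The variation of $R\,dv$ is
\[
\big(-\langle\Ric,k\rangle+\dvg\dvg k-\Delta\tr k+\tfrac12R\tr k\big)dv,
\]
and $\nabla^2(u^2)=u^2(2\nabla^2f+4df\otimes df)$. We obtain
\begin{equation}\label{var}
\mu'(k)=\int_Mu^2\Big\{-\langle S,k\rangle+\Big(\frac{a-4}2Z+\Big(\frac12-\frac1q\Big)\mu u^{q-2}\Big)\tr k\Big\}.
\end{equation}
Diffeomorphism invariance gives $\mu'(\mathcal L_Ug)=-\int u^2\,U(V)$ for any vector field $U$. Note also that, for $a\ge4$, the right side of (\ref{flow}) equals $-2S+\mathcal L_{W-2\nabla f}\,g$.

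{\it Case (Y).} Here $\frac{a-4}2=\frac{a-2}n$ and $\frac12-\frac1q=\frac1n$. So the coefficient of $\tr k$ in (\ref{var}) is $\frac1n\tr S$. With $S^\circ$ the trace-free part of $S$,
\begin{equation}\label{varY}
\mu'(k)=-\int_Mu^2\langle S^\circ,k\rangle,\qquad \frac{d\mu}{dt}=2\int_Mu^2|S^\circ|^2\ge0 .
\end{equation}

{\it Case (L), $a\ge4$.} Let
\[
\gamma=\frac{2(a-2)}n-(a-4)=\frac{4(n-1)-(n-2)a}{n}\ \ge0 .
\]
Using $|S|^2\ge(\tr S)^2/n$, we find
\begin{align*}
\mu'(-2S)&=\int_Mu^2\big(2|S|^2-(a-4)Z\tr S\big)\\
&\ge\int_Mu^2\big((a-2)Z+P\big)\Big(\gamma Z+\frac2nP\Big)
\ge\Big(\gamma+\frac{2(a-2)}n\Big)\int_Mu^2ZP .
\end{align*}

{\it Case (L), $a<4$.} We repeat the computation of \cite{Pe,Li,Cao} with a potential. Let $\theta=a/4$ and $A=\Ric-2\nabla^2f$, so that $S=\theta A+(1-\theta)(\Ric-u^{-2}\nabla^2(u^2))$. The contracted Bianchi identity gives
\[
\int_M\langle\nabla^2(u^2),\Ric\rangle=\int_Mu^2RZ,\qquad
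\dvg(u^2A)=\tfrac12u^2\nabla\big(R-4\Delta f-4|\nabla f|^2\big).
\]
The second identity implies
\[
\int_M u^2\langle A,\Ric\rangle=\int_M u^2\big(|A|^2+Z(R-4\Delta f-4|\nabla f|^2)\big).
\]
Inserting these in (\ref{var}) and using (\ref{EL}),
\[
\mu'(-2\Ric)=\int_Mu^2\big(2\theta|A|^2+2(1-\theta)|\Ric|^2+2ZP\big)\ge2\int_Mu^2ZP .
\]

Finally, in case (L) we have $P=\mu-V$, so
\[
\int_Mu^2ZP=\int_Mu^2\langle\nabla f,\nabla V\rangle=-\frac12\int_Mu^2\Delta V .
\]
Since $\int u^2=1$, in both subcases $d\mu/dt\ge-C\sup(|\Delta V|+|W(V)|)$. The last supremum is at most $C\|V\|_{C^2}(1+\sup|\nabla h|)$. \bl

\n {\bf 2.4 An approximation scheme}. We return to the convention that derivatives refer to $\bg$. By \cite[Lemma 2.1]{Sh}, equation (\ref{flow}) has the form
\begin{equation}\label{sys}
\partial_th=\nabla_i(g^{ij}\nabla_jh)+E,\qquad |E|\le C\big(1+|\nabla h|^2+|\nabla f|^2\big).
\end{equation}

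\begin{propo}\label{P.3}
There is $\e_0=\e_0(n,a,\Lambda)>0$ with the following property. Let $0<\e\le\e_0$ and $T=\e^2r_0^2$. In case (Y), assume that $Y(g)<0$ whenever $|g-\bg|\le\e$. If
\[
|g_0-\bg|\le\e^{3/2}\qquad\text{and}\qquad\mu(g_0)\ge-\Lambda,
\]
then (\ref{flow}) has a smooth solution on $[0,T]$ with $g(0)=g_0$, and
\begin{equation}\label{boot}
|h|\le\e,\qquad\sqrt t\,|\nabla h|\le\e,
\end{equation}
\begin{equation}\label{out}
\mu(g(t))\ge\mu(g_0)-C\e^2,\qquad\frac1T\Big[\int_0^T|\nabla h|^2\,dt\Big]_{r_0}\le C\e .
\end{equation}
\end{propo}

For the three lemmas below, consider a solution on $[0,T']$, $T'\le T$, that starts at $g_0$ and satisfies (\ref{boot}). We decrease $\e_0$ finitely many times. Integrating Proposition \ref{P.2} gives the first inequality in (\ref{out}). Hence $\mu\ge-2\Lambda$, and Proposition \ref{P.1} applies at every time.

\begin{lema}\label{L.1}
For every Lipschitz function $\eta$ on $M$,
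\begin{equation}\label{energy}
\frac d{dt}\int\eta^2|h|^2+\frac12\int\eta^2|\nabla h|^2\le C\int|\nabla\eta|^2|h|^2+C\int\eta^2|h|\big(1+|\nabla f|^2\big).
\end{equation}
Moreover, for $r\le r_0$ and $\tau\le T'$,
\begin{align*}
D_h&:=\Big[\int_0^\tau|\nabla h|^2dt\Big]_r\le C\big(\e^3+\e\tau r^{-2}\big),\\
D_f&:=\Big[\int_0^\tau|\nabla f|^2dt\Big]_r\le C\big(\e^3+\tau r^{-2}\big).
\end{align*}
\end{lema}

\n {\bf Proof of Lemma \ref{L.1}.} Pair (\ref{sys}) with $2\eta^2h$ and integrate by parts. The term $C\eta^2|h||\nabla h|^2$ is absorbed because $|h|\le\e$, and (\ref{energy}) follows. Take for $\eta$ the cutoff used in Proposition \ref{P.1}(a), integrate in time, and take the supremum over centers. Together with Proposition \ref{P.1}(a), this gives
\[
D_h\le C\big(\e^3+\e\tau r^{-2}+\e D_f\big),\qquad D_f\le C\big(\tau r^{-2}+D_h\big).
\]
Both quantities are finite, so the stated bounds follow for small $\e$. \bl

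At time $s>0$, Proposition \ref{P.1}(b) applies with $\rho=\sqrt s/\e\le r_0$. We take $p=8n$ and use $[F]_r\le(\rho/r)^n[F]_\rho$. This gives
\begin{equation}\label{Lp}
\big[\,|\nabla f(s)|^{8n}\big]_r^{1/(4n)}\le C\rho^{-7/4}r^{-1/4}=C\e^{7/4}s^{-7/8}r^{-1/4}\qquad\text{for }r\le\sqrt s/\e .
\end{equation}
By H\"older's inequality the same bound holds for $[\,|\nabla f(s)|^2]_r$.

\begin{lema}\label{L.2}
We have $|h|\le2\e^{3/2}$ on $M\times[0,T']$.
\end{lema}

\n {\bf Proof of Lemma \ref{L.2}.} As in \cite[Proposition 2.4]{BM}, we pass from the system to its norm. Let $\mathcal A=\nabla_i(g^{ij}\nabla_j\,\cdot\,)$ and $H=(|h|^2+\sigma^2)^{1/2}$ with $\sigma>0$. By the Cauchy-Schwarz inequality,
\[
\mathcal AH-\frac{\langle h,\mathcal Ah\rangle}H=\frac{g^{ij}\langle\nabla_ih,\nabla_jh\rangle}{H}-\frac{g^{ij}\langle h,\nabla_ih\rangle\langle h,\nabla_jh\rangle}{H^3}\ge0 .
\]
Hence $(\partial_t-\mathcal A)H\le|E|$. Let $\mathcal K$ be the fundamental solution of the scalar operator $\partial_t-\mathcal A$. The maximum principle, followed by $\sigma\to0$, gives
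\begin{equation}\label{Duh}
|h|(x,t)\le\e^{3/2}+\int_0^t\!\!\int_M\mathcal K(x,t;y,s)\,|E|(y,s)\,dv_{\bg}(y)\,ds .
\end{equation}
The operator is in divergence form and $\frac12\bg\le g\le\frac32\bg$. So Aronson's bound (\cite{Ar}; see \cite{St} for manifolds) holds with a constant that involves no derivative of $g$:
\[
\mathcal K(x,t;y,s)\le C(t-s)^{-n/2}\exp\Big(-\frac{d(x,y)^2}{C(t-s)}\Big),\qquad 0<t-s\le r_0^2 .
\]
For $r\le r_0$, volume comparison shows that $B_{mr}(x)$ is covered by $Ce^{Cm}$ balls of radius $r$. Therefore, for $F\ge0$,
\begin{equation}\label{Gau}
\int_Mr^{-n}e^{-d(x,y)^2/(Cr^2)}F(y)\,dv_{\bg}(y)\le C[F]_r .
\end{equation}

We split the time integral in (\ref{Duh}) at $\tau=\e^2t$. For $s\le\tau$ we have $\mathcal K\le Ct^{-n/2}e^{-d^2/(Ct)}$. Apply (\ref{Gau}) with $r=\sqrt t$ and $F=\int_0^\tau|E|\,ds$. By Lemma \ref{L.1}, this part is at most
\[
C(\tau+D_h+D_f)\le C\e^2 .
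\]
For $\tau\le s<t$ take $r=\sqrt{t-s}$. Then $r\le\sqrt t\le\sqrt s/\e$, so (\ref{Lp}) applies. With (\ref{boot}), this part is at most
\[
C\int_{\e^2t}^t\Big(1+\frac{\e^2}s+\frac{\e^{7/4}}{s^{7/8}(t-s)^{1/8}}\Big)ds\le C\big(\e^2+\e^2|\log\e|+\e^{7/4}\big).
\]
Altogether $|h|\le\e^{3/2}+C\e^{7/4}\le2\e^{3/2}$. \bl

\begin{lema}\label{L.3}
We have $\sqrt t\,|\nabla h|\le C\e^{3/2}$ on $M\times[0,T']$.
\end{lema}

\n {\bf Proof of Lemma \ref{L.3}.} Let $Q=B_{\sqrt t}(x)\times[t/2,t]$. In a chart, each component of $h$ satisfies $\partial_sh-g^{ij}\partial_i\partial_jh=\tilde E$, where $\tilde E$ obeys the same bound as $E$. Since $|h|\le\e$ and $\sqrt t\le\e$, the coefficients $g^{ij}$ are within $C\e$ of constants on $Q$. So the interior parabolic $W^{2,1}_p$ estimate \cite{Kr} holds for $p=4n$ with a uniform constant. As $4n>n+2$, the Sobolev embedding and scaling give
\[
\sqrt t\,|\nabla h|(x,t)\le C\sup_Q|h|+Ct\Big(\frac1{|Q|}\int_Q|\tilde E|^{4n}\Big)^{1/(4n)} .
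\]
By Lemma \ref{L.2}, (\ref{boot}), and (\ref{Lp}) with $r=\sqrt t$, the right side is at most $C(\e^{3/2}+t+\e^2+\e^{7/4})\le C\e^{3/2}$. \bl

\n {\bf Proof of Proposition \ref{P.3}.} By Lemma \ref{A.2}, a solution exists for a short time, and it satisfies (\ref{boot}) near $t=0$. As long as $t\le T$ and (\ref{boot}) holds, Lemmas \ref{L.2} and \ref{L.3} show that (\ref{boot}) holds with $\e/2$ in place of $\e$, and Lemma \ref{A.2} allows the solution to be continued. So the solution exists and satisfies (\ref{boot}) on $[0,T]$. The second inequality in (\ref{out}) is Lemma \ref{L.1} with $r=r_0$ and $\tau=T$. \bl

\section{The spectral limit theorem}

We prove the first part of Theorem \ref{T.1}. The idea is to glue $g_j$ to $g$ on a closed manifold. The curvature created by the gluing is not controlled, so we stretch the gluing region conformally until that curvature becomes bounded. Conformal stretching of this kind is familiar from local Ricci flow constructions \cite{Ho}.

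Fix $\varphi\in C_0^\infty(M)$ and $\theta>0$. Constants in this section may depend on these, but not on $j$ unless they carry the index $j$.

\medskip
\n {\it Step 1: gluing.} Choose a connected compact smooth domain $D$ containing $\supp\varphi$ in its interior. Regard $D$ as part of a closed manifold $N$: its double, or $N=D=M$ if $M$ is closed. Extend $g|_D$ smoothly and $\kappa|_D$ continuously to $N$.

Choose smooth functions $\chi_0,\chi,\xi,\zeta:N\to[0,1]$ supported in the interior of $D$. We require that $\chi_0=1$ near $\supp\varphi$, that each of the others equals $1$ near the support of the preceding one, and that $\xi_1=\sqrt{1-\xi^2}$ is smooth. The metrics
\[
\hat g_j=g+\zeta(g_j-g)
\]
converge uniformly to $g$ on $N$ and equal $g_j$ near $\supp\xi$.

For $\psi\in C^\infty(N)$ use the identity
\[
|\nabla\psi|^2=|\nabla(\xi\psi)|^2+|\nabla(\xi_1\psi)|^2-\big(|\nabla\xi|^2+|\nabla\xi_1|^2\big)\psi^2,
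\]
and apply the hypothesis to $\xi\psi$. The functions $\xi_1$ and $|\nabla\xi|$ are supported in $\{\chi=0\}$. So there are constants $C_j\geq0$ such that, in the metric $\hat g_j$,
\begin{equation}\label{IMS}
\int_N\big(a|\nabla\psi|^2+R\psi^2\big)\ge\int_N\big(\kappa_j\xi^2-C_j\mathbf 1_{\{\chi=0\}}\big)\psi^2 .
\end{equation}

\medskip
\n {\it Step 2: stretching.} Put
\[
w_j=\chi+(1+C_j)^{-1/2}(1-\chi),\qquad \bg_j=w_j^{-2}g,\qquad\tilde g_j=w_j^{-2}\hat g_j .
\]
If $(n-2)a=4(n-1)$, let $a'=a$. Otherwise choose $a'\in(a,a+\theta)$ with $(n-2)a'<4(n-1)$. In both cases $a'>0$. Let $\beta=4(n-1)-(n-2)a'$ and $\ell=\log w_j$.

The conformal change formula reads
\[
R_{\tilde g_j}=w_j^2\big(R+2(n-1)\Delta\ell-(n-1)(n-2)|\nabla\ell|^2\big),
\]
where the right side refers to $\hat g_j$. For $\tilde\psi=w_j^{(n-2)/2}\psi$ it gives, again with the right side in the metric $\hat g_j$,
\begin{multline*}
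\int_N\big(a'|\nabla\tilde\psi|^2_{\tilde g_j}+R_{\tilde g_j}\tilde\psi^2\big)dv_{\tilde g_j}\\
=\int_N\Big(a'|\nabla\psi|^2+R\psi^2-\beta\psi\langle\nabla\psi,\nabla\ell\rangle-\frac{(n-2)\beta}4\psi^2|\nabla\ell|^2\Big).
\end{multline*}
Either $\beta=0$ or $a'>a$. By Young's inequality, the last integral is at least
\[
\int_N\big(a|\nabla\psi|^2+R\psi^2-Cw_j^{-2}|\nabla\chi|^2\psi^2\big).
\]
Now use (\ref{IMS}) and $\psi^2dv_{\hat g_j}=w_j^2\tilde\psi^2dv_{\tilde g_j}$. On $\{\chi=0\}$ we have $C_jw_j^2\le1$. Hence, as quadratic forms,
\[
-a'\Delta_{\tilde g_j}+R_{\tilde g_j}\ \ge\ w_j^2\kappa_j\xi^2-\mathbf 1_{\{\chi=0\}}-C|\nabla\chi|_g^2 .
\]
The right side equals $\kappa_j$ on $\supp\chi_0$ and is at least $-C$ everywhere.

Choose a smooth $\kappa'$ with $\kappa-2\theta\le\kappa'\le\kappa-\theta$, and put $V=-\kappa'+A(1-\chi_0)$ with a large constant $A$. Then $-a'\Delta_{\tilde g_j}+R_{\tilde g_j}+V\ge0$ for large $j$. In the notation of case (L), with $a'$ in place of $a$, this says $\mu(\tilde g_j)\ge0$.

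\medskip
\n {\it Step 3: uniform bounds.} The pairs $(\bg_j,V)$ are $\Lambda$-bounded with $\Lambda$ independent of $j$. Indeed, $0<w_j\le1$, and the $w_j$ are bounded in $C^3(N,g)$. Given $x\in N$, take a chart from a fixed finite atlas and use the coordinates $y$ defined by $z=x+c\,w_j(x)y$, $|y|<1$, with $c$ small and fixed. There $w_j/w_j(x)$ lies in $[\frac12,2]$ and is bounded in $C^3$. The coefficients of $\bg_j$ are $c^2(w_j(x)/w_j)^2g_{kl}$, so the required bounds hold. Moreover,
\[
|\tilde g_j-\bg_j|_{\bg_j}=|\hat g_j-g|_g\to0\quad\text{uniformly}.
\]

\medskip
\n {\it Step 4: conclusion.} Let $0<\e\le\e_0$. For large $j$, Proposition \ref{P.3} applies with background $\bg_j$ and initial metric $\tilde g_j$. By (\ref{out}), the solution satisfies $I_{g(t)}(\varphi)\ge-C\e^2$ on $[0,T]$. On a fixed neighborhood of $\supp\varphi$ we have $\bg_j=g$ and $V=-\kappa'$. So (\ref{test}) gives
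\[
\int_M\big(a'|\nabla\varphi|_g^2+(R_g-\kappa')\varphi^2\big)dv_g\ge-C\e-C\int_{\supp\varphi}|\nabla h(t)|^2 .
\]
The support of $\varphi$ is covered by a number of $r_0$-balls independent of $j$. Averaging over $[0,T]$ and using (\ref{out}), we see that the left side is at least $-C\e$. Letting $\e\to0$ and then $\theta\to0$ proves (\ref{spec}). \bl

\section{Semicontinuity of optimal constants}

Here $M$ is closed, $V=0$, and constants depend on $\bg$ and $a$. We first treat the cases (L) and (Y) together.

\begin{lema}\label{L.4}
In case (Y), assume that $Y<0$ on a $C^0$ neighborhood of $\bg$. Then in both cases there are $\delta,C>0$ such that
\[
\mu(g_0)\le\mu(\bg)+C\|g_0-\bg\|_{L^2}\qquad\text{whenever }|g_0-\bg|\le\delta .
\]
\end{lema}

\n {\bf Proof of Lemma \ref{L.4}.} Choose $\Lambda\ge|\mu(\bg)|$ so that $(\bg,0)$ is $\Lambda$-bounded. Let $\delta=\e^{3/2}$, with $\e$ small and fixed below. We may assume that $m=\mu(g_0)-\mu(\bg)>0$. Let $g(t)$, $t\in[0,T]$, be given by Proposition \ref{P.3}. By Proposition \ref{P.2}, $\mu(g(t))\ge\mu(\bg)+m$.

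Let $\bar u=e^{\bar f}$ be the normalized extremal of $\bg$, and take $\eta=\bar u$ in (\ref{Pic}). This gives
\[
a\int_M\bar u^2|\nabla(f-\bar f)|_g^2\,dv_g\le I_g(\bar u)-(\mu(\bg)+m)\|\bar u\|_{L^q(g)}^2 .
\]
We have $I_{\bg}(\bar u)=\mu(\bg)$ and $\frac12\le\|\bar u\|^2_{L^q(g)}=1+O(\|h\|_{L^1})$. So (\ref{test}) yields
\begin{equation}\label{key}
m+\|\nabla(f-\bar f)\|_{L^2}^2\le C\big(\|h\|_{L^1}+\|\nabla h\|_{L^2}^2\big).
\end{equation}
Next take $\eta=1$ in (\ref{energy}). Since $\nabla\bar f$ is bounded,
\[
\frac d{dt}\|h\|_{L^2}^2+\frac12\|\nabla h\|_{L^2}^2\le C\|h\|_{L^1}+C\e\|\nabla(f-\bar f)\|_{L^2}^2 .
\]
The constants here and in (\ref{key}) do not depend on $\e$. Fix $\e$ small and use (\ref{key}) twice, first to absorb the last term and then to bound $\|\nabla h\|_{L^2}^2$ from below. We obtain $C_1,c_1>0$ with
\[
\frac d{dt}\|h\|_{L^2}^2\le C_1\|h\|_{L^2}-c_1m .
\]
If $C_1\|h(0)\|_{L^2}\ge c_1m/2$, we are done. Otherwise $C_1\|h\|_{L^2}<c_1m/2$ persists, and $\|h\|^2_{L^2}$ decreases at rate at least $c_1m/2$ on $[0,T]$. Then $c_1mT/2\le\|h(0)\|_{L^2}^2\le C\|h(0)\|_{L^2}$. \bl

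\n {\bf Proof of Theorem \ref{T.2}.} The estimate for $\lambda_a$ is Lemma \ref{L.4} in case (L).

Suppose $Y(\bg)<0$. Then $\lambda_{a_n}(\bg)<0$. By the estimate just proved, $\lambda_{a_n}$, and hence $Y$, is negative on a $C^0$ neighborhood of $\bg$. So Lemma \ref{L.4} applies in case (Y).

Suppose $Y(\bg)\ge0$. Multiplying $g$ and $\bg$ by the same fixed positive function preserves $Y$ and $|g-\bg|$, and changes the $L^2$ norm by a bounded factor. So we may assume that $\bg$ is a Yamabe minimizer of unit volume, and then $\lambda_{a_n}(\bg)=Y(\bg)$. If $Y(g)\le0$ there is nothing to prove. If $Y(g)>0$, testing with the first eigenfunction and using H\"older's inequality gives
\[
Y(g)\le\lambda_{a_n}(g)\operatorname{vol}(g)^{2/n}\le\big(Y(\bg)+C\|g-\bg\|_{L^2}\big)\big(1+C\|g-\bg\|_{L^2}\big).
\]
This completes the proof. \bl

\n {\bf Proof of Corollary \ref{C.1}.} Push $g'$ forward to $M$ and change it conformally so that its volume form is that of $\bg$. The resulting metric $g$ has $Y(g)=Y(g')$, and its eigenvalues with respect to $\bg$ lie in $[K^{-2},K^2]$. For $K$ close to $1$ we have $|g-\bg|\le C\log K$, and Theorem \ref{T.2} applies. For the remaining $K$, use $Y(g')\le Y(\mathbb S^n)$ and enlarge $C$. \bl

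\section{Examples and counter-examples}

The first example proves the second part of Theorem \ref{T.1}.

\medskip
\n {\bf Example 1.} Let $(M,g)$ be closed, $n\ge3$ and $a>a_n$. Put $\beta=a_n/a<1$. Fix a Morse function $z$ and set
\[
\psi_j=\frac{\log j}{j}\sin(jz),\qquad g_j=e^{4\psi_j/(n-2)}g .
\]
Then $g_j\to g$ uniformly, and even in $C^{0,\alpha}$ for every $\alpha<1$. For $u_j=e^{-\beta\psi_j}$ the terms containing $\Delta_g\psi_j$ cancel, and
\[
\frac{-a\Delta_{g_j}u_j+R_{g_j}u_j}{u_j}=e^{-4\psi_j/(n-2)}\big(R_g+a_n(1-\beta)|\nabla\psi_j|_g^2\big).
\]
So the quadratic form of $-a\Delta_{g_j}+R_{g_j}$ at $u_jw$ equals
\[
\int_M\Big(a|\nabla w|_g^2+R_gw^2+a_n(1-\beta)(\log j)^2\cos^2(jz)|\nabla z|_g^2w^2\Big)e^{2(1-\beta)\psi_j}dv_g .
\]
Suppose that $\lambda_a(g_j)$ is bounded above along a subsequence, and write the normalized eigenfunctions as $u_jw_j$. Then $(w_j)$ is bounded in $H^{1,2}(M)$, and a subsequence converges in $L^2$ to some $w\ne0$. Moreover,
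\[
\int_M\cos^2(jz)|\nabla z|_g^2w_j^2\,dv_g\to0 .
\]
But $\nabla z\ne0$ almost everywhere. By the coarea formula and the Riemann-Lebesgue lemma, this integral tends to $\frac12\int|\nabla z|_g^2w^2\,dv_g>0$. This contradiction shows that $\lambda_a(g_j)\to+\infty$. \bl

\n {\bf Example 2.} There is no reverse inequality in Theorem \ref{T.2}. By Lohkamp's theorem, every $\bg$ is a uniform limit of metrics with $R_{g_j}\le-j$. Testing with a constant gives $Y(g_j)\to-\infty$ and $\lambda_a(g_j)\to-\infty$. \bl

\n {\bf Example 3.} The linear rate cannot be improved. Let $\bg$ have constant negative scalar curvature and not be Einstein. Its extremal $\bar u$ is constant, so $S^\circ$ is the trace-free Ricci tensor, which is not identically zero. By (\ref{varY}),
\[
Y(\bg-sS^\circ)=Y(\bg)+s\int_M\bar u^2|S^\circ|^2+o(s)\qquad\text{as }s\to0 .
\]
\bl

\appendix
\section{Appendix: Existence and continuation of the flow}

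Here $p=4n$, and constants may depend on $M$ and on the initial metric.

\begin{lema}\label{A.1}
Let $g_0$ be a smooth metric in case (L) or (Y). On a $C^1$ neighborhood of $g_0$ there is a smooth map $g\mapsto(\mu,u)\in\mathbb R\times W^{1,2p}$ such that $u$ is a positive normalized solution of (\ref{weak}). For smooth $g$ it gives $\mu(g)$ and its extremal.
\end{lema}

\n {\bf Proof of Lemma \ref{A.1}.} Equation (\ref{weak}) and the normalization define a smooth map of $(g,\mu,u)$, $u>0$, into $W^{-1,2p}\times\mathbb R$. Its derivative in $(\mu,u)$ at $g_0$ is Fredholm of index zero. An element $(\dot\mu,\dot u)$ of the kernel satisfies
\[
\big(-a\Delta+R+V-(q-1)\mu u^{q-2}\big)\dot u=\dot\mu\,u^{q-1},\qquad\int u^{q-1}\dot u=0,
\]
all in the metric $g_0$. Pairing with $\dot u$ and using the identity in (\ref{Pic}),
\[
a\int u^2|\nabla(\dot u/u)|^2=(q-2)\mu\int u^{q-2}\dot u^2\le0 .
\]
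So $\dot u$ is a multiple of $u$. Hence $\dot u=0$ and $\dot\mu=0$, and the implicit function theorem applies. The last assertion follows from elliptic regularity and the uniqueness noted after (\ref{Pic}). \bl

\begin{lema}\label{A.2}
For such $g_0$, equation (\ref{flow}) has a unique smooth solution for a short time. Under the assumptions of Proposition \ref{P.3}, a solution on $[0,T')$, $T'\le T$, that satisfies (\ref{boot}) extends smoothly beyond $T'$.
\end{lema}

\n {\bf Proof of Lemma \ref{A.2}.} For $k=g-g_0$ the equation reads
\[
\partial_tk-g_0^{ij}\nabla_i\nabla_jk=(g^{ij}-g_0^{ij})\nabla_i\nabla_jk+\mathcal N(g).
\]
By Lemma \ref{A.1}, $\mathcal N$ is Lipschitz from a $C^1$ neighborhood of $g_0$ into $L^p(M)$. If $k\in W^{2,1}_p(M\times(0,\tau))$ vanishes at $t=0$, then $\sup_t\|k(t)\|_{C^1}\le C\tau^{\vartheta}\|k\|_{W^{2,1}_p}$ for some $\vartheta>0$, because $p>n+2$. Linear $L^p$ theory \cite{Kr} and the contraction principle now give a unique solution in the unit ball of this space for small $\tau$. It is bounded in $C^{1,\alpha}(M)$, uniformly in time, with $\alpha=\frac14$.

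Suppose that $g(t)$ is bounded in $C^{m,\alpha}$ for some $m\ge1$. Elliptic Schauder estimates, in divergence form when $m=1$, bound $f(t)$ in $C^{m,\alpha}$. So $\partial_tg-g^{ij}\nabla_i\nabla_jg$ is bounded in $C^{m-1,\alpha}$. Parabolic Schauder estimates in the space variables require only measurability in time \cite{KP}, and they bound $g(t)$ in $C^{m+1,\alpha}$. By induction $g(t)$ is bounded in every $C^m$, and the equation then gives smoothness in time.

For the continuation, note that $g(t)$ is bounded in $C^1$ on $[0,T')$ and that $\mu\ge-2\Lambda$. By Proposition \ref{P.1}(b) and its proof, $\nabla f$ is bounded in $L^{2p}$, $\mu$ is bounded, and $u$ is bounded above and away from zero. The coefficients $g^{ij}$ are within $C\e$ of $\bg^{ij}$, so the $L^p$ estimate bounds $g$ in $W^{2,1}_p(M\times(0,T'))$. The preceding induction bounds $g(t)$ in every $C^m$. Thus $g(t)$ converges smoothly as $t\to T'$. In case (Y) the limit has negative Yamabe constant by assumption. So the flow can be restarted from it. \bl

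\end{document}
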